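\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Thermalization in a completely positive quantum
Fokker-Planck-Kramers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a quantum Fokker-Planck-Kramers equation that is completely
positive, has the exact Gibbs state as its stationary state, and obeys the
second law. We prove that it thermalizes exponentially fast in anharmonic
potentials. If the curvature of the potential is at least $m\omega^2$ and the
friction is $\gamma$, the rate is at least a numerical constant times
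$\min\{\gamma,\omega^2/\gamma\}$. The constant does not depend on the Planck
constant, the temperature or the number of degrees of freedom, and the bound
is optimal up to this constant. Potentials with barriers are also treated.
The reservoir acts through weak collisions, which give the classical equation
as $\hbar\to0$, and through strong collisions, which take over at low
temperature. The proof rests on a sum rule and a Bochner inequality for the
square root of the Gibbs state.
\end{abstract}

\maketitle

\section{Introduction}

A system in contact with a heat reservoir produces entropy until it reaches
equilibrium. For classical particles this process is described by the
Fokker-Planck-Kramers (FPK) equation, and its duration is known. If
$\nabla^2V\ge m\omega^2$ and the friction is $\gamma$, equilibrium is
approached at a rate of order at least $\min\{\gamma,\omega^2/\gamma\}$, in
any dimension. This was proved by Cao, Lu and Wang \cite{clw}, and by Lu and
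Wang \cite{lw} for collisions that redraw the momentum.

De Oliveira \cite{oliveira20,oliveira16} built a quantum stochastic
thermodynamics on a canonical quantization of the FPK equation. The Gibbs
state is stationary for his equation, but the approach to it was verified
only for harmonic systems, and the equation does not preserve positivity.
Koide and Nicacio \cite{koide} obtained completely positive versions for
quadratic Hamiltonians. Convergence is known for the Wigner-Fokker-Planck
equation in weakly perturbed harmonic potentials \cite{arnold}, where the
stationary state is in general not the Gibbs state.

Lindblad generators that fix an arbitrary Gibbs state were constructed in
\cite{ckg,dll}. Becker, Rouz\'e and Salzmann \cite{brs} extended them to
infinite dimension, and proved gaps and entropy decay for Gaussian,
number-conserving, Bose-Hubbard and truncated Coulomb models. Those estimates
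concern the dissipator alone. The dissipators needed here have a gap that
vanishes with $\hbar$, since classical friction does not move the position,
so the Hamiltonian motion must be used. General frameworks for doing this in
Lindblad equations are given in \cite{flt,lilu}. To our knowledge, the
classical rate has not been obtained for the Gibbs state of an anharmonic
Schr\"odinger operator.

Here we obtain it, for an equation with the following properties:
(1) complete positivity and an exact Gibbs state;
(2) nonnegative entropy production;
(3) the FPK equation as classical limit;
(4) thermalization at the classical rate, uniformly in $\hbar$.
The two dissipators that we use are instances of known constructions. What is
new is property (4) and the inequalities behind it.

We first set up the equation and state the result. We then derive the rate
from two conditions on the dissipator and verify them. The longer
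calculations are in the appendices.

\section{Evolution equation}

Let $H=p^2/2m+V(x)$, with $x\in\mathbb R^d$, have eigenvalues
$\varepsilon_j$ and real eigenfunctions. The Gibbs state is
$\sigma=e^{-\beta H}/Z$, its eigenvalues are $\sigma_j$, and its density of
positions is $n(x)=\sigma(x,x)$. We use units in which $m=kT=1$. Then $\hbar$
stands for the time $\beta\hbar$, and second derivatives of $V$ are squared
frequencies. The letters $c$ and $C$ denote positive numerical constants,
independent of all parameters, that may change from line to line.

We assume that $V$ is smooth and grows at least linearly, and that for some
$K\ge0$ and $\kappa>0$,
\beq
\nabla^2V\ge-K,\qquad \hbar^2K\le1,\qquad
\kappa\,{\rm Var}_n(u)\le\int|\nabla u|^2n\,dx\quad\hbox{for all }u.
\label{hyp}
\eeq
For a convex potential $K=0$, so the temperature is unrestricted. In that
case $n$ is log-concave \cite{bl}, and some $\kappa>0$ always exists
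\cite{bobkov}. We call $V$ \emph{regular} if it also grows at least
quadratically and $\|\nabla^2V\|\le M$. We then write $\theta=\hbar\sqrt M$.

The dissipative term of \cite{oliveira20} equals
$-(\gamma/2\hbar^2)[x,Y\rho-\rho Y^\dagger]$, with
$Y=x+\sigma x\sigma^{-1}$. To see that it has to be changed, take an
oscillator of frequency $\omega$, the state $\rho=|1\ra\la1|$ and the vector
$\psi=|0\ra-u|2\ra/\sqrt2$. Then $\la\psi|\rho|\psi\ra=0$, and its time
derivative is a positive multiple of $(1-u)(e^{\hbar\omega}-u)$. This is
negative for $1<u<e^{\hbar\omega}$.

We replace that term by two kinds of collision. \emph{Weak collisions},
defined for regular $V$, are described by
\beq
{\cal D}\rho=\frac2{\hbar^2}
\left(L\rho L^\dagger-G\rho-\rho G^\dagger\right),
\qquad L=\sigma^{1/4}X\sigma^{-1/4},
\eeq
where products are summed over the $d$ components and
\beq
X_{jl}=e^{-(\varepsilon_j-\varepsilon_l)^2/2}x_{jl},\qquad
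G_{jl}=\frac{(L^\dagger L)_{jl}}{1+e^{(\varepsilon_j-\varepsilon_l)/2}}.
\eeq
Since $G+G^\dagger=L^\dagger L$, this has Lindblad form. It is the generator
of \cite{dll} with the position as the only coupling.

In a \emph{strong collision} the position $z$ is measured, and the system is
left in the thermal wave packet $\sigma^{1/2}|z\ra$,
\beq
{\cal S}\rho=\int\rho(z,z)\,
\frac{\sigma^{1/2}|z\ra\la z|\sigma^{1/2}}{n(z)}\,dz.
\eeq
This is a measurement followed by the Petz recovery map \cite{petz}. It is
also the step of White's sampling method \cite{white}, and is a quantum
analogue of redrawing the momentum.

The evolution equation is
\beq
\frac{\partial\rho}{\partial t}=\frac1{i\hbar}[H,\rho]
+\gamma(1-\eta){\cal D}\rho+\gamma\eta({\cal S}\rho-\rho),
\qquad 0\le\eta\le1.
\label{eq}
\eeq

\section{Thermalization}

We measure the distance to equilibrium by
\beq
\chi(\rho)=\|\sigma^{-1/4}(\rho-\sigma)\sigma^{-1/4}\|,
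\eeq
where the norm is that of Hilbert-Schmidt. By H\"older's inequality, $\chi$
bounds the trace norm of $\rho-\sigma$. Our result is the following.

\emph{There is a numerical constant $0<c_0\le1$ with this property. Assume
(\ref{hyp}) and one of the conditions}

(i) $\eta=1$,

(ii) \emph{$V$ is regular, $d\,\theta^4(1+K/\kappa)\le c_0$, and
$\eta\in[0,1]$ is arbitrary.}

\noindent\emph{Then, for every $\gamma>0$, equation (\ref{eq}) defines a
semigroup of completely positive trace-preserving maps that fix $\sigma$,
and}
\beq
\chi(\rho_t)\le e^{\pi/2-\lambda t}\chi(\rho_0),\qquad
\lambda=c\,\frac{\gamma\kappa}{\gamma^2+\kappa+K}.
\label{main}
\eeq

States with finite $\chi$ are dense, so every initial state converges to
$\sigma$ in trace norm. For a convex potential, the choice
$\gamma=\sqrt\kappa$ gives a rate of order $\sqrt\kappa$.

Case (ii) includes the purely diffusive equation, $\eta=0$. To cover both
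cases with a single equation we take
\beq
\eta=\min\{1,\ d\,\theta^4(1+K/\kappa)/c_0\},
\label{eta}
\eeq
and $\eta=1$ if $V$ is not regular.

\emph{With this choice, if $\nabla^2V\ge\omega^2$, the bound (\ref{main})
holds with}
\beq
\lambda=c\min\{\gamma,\omega^2/\gamma\}
\label{convex}
\eeq
\emph{for all $\hbar$, all temperatures and all $d$.}

To deduce (\ref{convex}) we use two facts proved in appendix \ref{A}. The
first is that we may take
\beq
\kappa=(2\omega/\hbar)\tanh(\hbar\omega/2).
\label{kappa}
\eeq
For $\hbar\omega\le1$ this exceeds $0.9\,\omega^2$, and (\ref{main}) gives
(\ref{convex}). The second is that strong collisions alone reduce $\chi$ at
the rate $\gamma[1-1/\cosh(\hbar\omega/2)]$. For $\hbar\omega>1$ this exceeds
$\gamma/10$, and (\ref{eta}) gives $\eta=1$ because $\theta\ge\hbar\omega$.

Barriers are allowed in (\ref{main}). Let $V=V_0+V_1$, with
$\nabla^2V_0\ge\omega^2$ and $V_1$ bounded. By the Feynman-Kac formula, $V_1$
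changes $\ln n$ by a function whose oscillation is at most that of $V_1$. The
Holley-Stroock lemma \cite{bgl} then gives (\ref{kappa}) multiplied by
$e^{-(\sup V_1-\inf V_1)}$.

\section{Thermodynamic equilibrium}

Let $\Psi=\sigma^{1/2}$. Its kernel is smooth, positive and symmetric, and
\beq
\mu(x,y)=\Psi(x,y)^2=e^{-W(x,y)}
\eeq
is a probability density on $\mathbb R^{2d}$ with both marginals equal to
$n$. We denote by $\E$ its average and by $E_x$, $E_y$ the conditional
averages given $x$ or $y$. We represent a state by
\beq
\rho=\sigma^{1/4}\xi\sigma^{1/4},\qquad \xi(x,y)=h(x,y)\Psi(x,y).
\eeq
The map $\xi\mapsto h$ is unitary onto $L^2(\mu)$, and we identify the two.
Equilibrium is $h=1$, and $\chi=\|h-1\|$. The functions $u(x)$ and $u(y)$
correspond to the operators $u\Psi$ and $\Psi u$.

Let $\Omega\xi=[H,\xi]/\hbar$. Since $H$ commutes with $\Psi$, the potential
cancels when $\Omega$ acts on $h$, and
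\beq
\Omega=\frac\hbar2(P_x-P_y),\qquad
P_x=-\Delta_x+\nabla_xW\cdot\nabla_x,
\label{omega}
\eeq
with $P_y$ defined in the same way. We also set
\beq
P=-\Delta-\nabla\ln n\cdot\nabla,\qquad
\cF(h)=\frac{\hbar^2}8\,\E\left(|\nabla_xh|^2+|\nabla_yh|^2\right).
\eeq
The operator $P$ acts on $L^2(n)$, where it is essentially self-adjoint on
$C_c^\infty$ \cite{bgl}. By (\ref{hyp}), $P\ge\kappa$ on functions of zero
mean. For $u\in C_c^\infty(\mathbb R^d)$, integration by parts gives
\beq
E_xP_xu(x)=Pu,\qquad E_xP_yu(y)=0.
\label{proj}
\eeq

We need three properties of $\mu$. The first is
\beq
\|u(x)-u(y)\|\le\frac\hbar2\|\nabla u\|.
\label{sum}
\eeq
Indeed, by the inequality
$(\sqrt a-\sqrt b)^2\le(a-b)(\ln a-\ln b)/4$,
\beq
\sum_{jl}|u_{jl}|^2(\sqrt{\sigma_j}-\sqrt{\sigma_l})^2
\le\frac14\sum_{jl}|u_{jl}|^2(\sigma_j-\sigma_l)(\varepsilon_l-\varepsilon_j)
=\frac{\hbar^2}4\|\nabla u\|^2,
\eeq
where the last step is the sum rule
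$\sum_l|u_{jl}|^2(\varepsilon_l-\varepsilon_j)
=\hbar^2\la j||\nabla u|^2|j\ra/2$.

The second property concerns the Hessian of $W$, seen as a quadratic form
$W''(v,w)$ in the displacements $v$ of $x$ and $w$ of $y$. Appendix \ref{A}
shows that, for a number $b$ with $4\le b\hbar^2\le5$,
\beq
W''(v,w)\ge b|v-w|^2-K(|v|^2+|w|^2),\qquad \|W_{xy}\|\le b.
\label{hess}
\eeq
In particular $W_{xx},W_{yy}\ge3/\hbar^2$. The Brascamp-Lieb inequality
\cite{bl} states that
${\rm Var}f\le\E\,\nabla f\cdot(\nabla^2U)^{-1}\nabla f$
for a density proportional to $e^{-U}$ with $\nabla^2U>0$. Applied at fixed
$x$ or $y$, it gives
\beq
\|h-E_xh\|^2\le3\cF(h),\qquad \|h-E_yh\|^2\le3\cF(h).
\label{cond}
\eeq

The third property, proved in appendix \ref{B}, is the pair of inequalities
\begin{align}
\|P_xu(x)\|&\le\|Pu\|+\frac3\hbar\|\nabla u\|,\label{b1}\\
\|P_xu(x)+P_yu(y)\|^2&\le7\left(\|Pu\|^2+4K\|\nabla u\|^2\right).\label{b2}
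\end{align}
Inequality (\ref{b2}) is the central one. Each term on its left is of order
$1/\hbar$, but their sum is bounded independently of $\hbar$, of $d$ and of
any upper bound on $\nabla^2V$.

\section{Relaxation rate}
\label{rate}

In terms of $h$, equation (\ref{eq}) reads $\partial h/\partial t=-\cA h$,
with $\cA=i\Omega+\gamma\cN$. We shall see that $\cN$ is self-adjoint and
nonnegative, that $\cN1=0$, and that its quadratic form $\cE$ obeys
\begin{align}
\|h-E_xh\|,\ \|h-E_yh\|&\le C\cE(h)^{1/2}+\epsilon\|h\|,\label{low}\\
\cE(h)&\le C\left(\cF(h)+\|h\|^2\right).\label{up}
\end{align}
Here we derive (\ref{main}) from these conditions, provided that
$\epsilon\Lambda$ is below a numerical constant, where
$\Lambda=\sqrt{1+K/\kappa}$.

The operator $\cA$ generates a contraction semigroup (appendix \ref{D}) that
preserves the functions of zero mean. Wei's theorem \cite{wei} says that if
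such a generator satisfies $\|(\cA+is)h\|\ge\lambda\|h\|$ for all real $s$
and all $h$ in its domain, then $\|e^{-t\cA}\|\le e^{\pi/2-\lambda t}$. We
apply it on the functions of zero mean. Let $\E h=0$, $\|h\|=1$ and
$\delta=\|(\cA+is)h\|$. Taking the real part of $\la h,(\cA+is)h\ra$ gives
\beq
\cE(h)\le\delta/\gamma.
\label{diss}
\eeq
Exchanging $x$ and $y$ reverses the sign of $\Omega$, and the estimates below
use only the symmetric conditions (\ref{low}) and (\ref{up}). We may
therefore suppose that $s\ge0$.

By (\ref{low}), $h$ is close to $f=E_xh$ when $\delta$ is small. We bound $f$
by means of a test function, as is done in classical kinetic theory
\cite{clw,dms}. Let $u$ have zero mean and differ by a constant from a
function in $C_c^\infty$. Define
\beq
\varphi=\frac2\hbar[u(x)-u(y)]+s\,u(x),\qquad
\tilde u=\left[\left(1+\frac{s\hbar}2\right)P+s^2\right]u.
\eeq
The functions $\tilde u$ are dense among those of zero mean in $L^2(n)$. We
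normalize $\|\tilde u\|=1$. Since $\|\nabla u\|=\|P^{1/2}u\|$, the spectral
theorem gives
\beq
\left(1+\frac{s\hbar}2\right)\|Pu\|\le1,\qquad
s^2\|u\|\le1,\qquad s\|\nabla u\|\le\frac12,
\label{sp1}
\eeq
\beq
\left(1+\frac{s\hbar}2\right)\|\nabla u\|\le\frac1{\sqrt\kappa},\qquad
s\|u\|\le\frac1{2\sqrt\kappa}.
\label{sp2}
\eeq
From (\ref{omega}),
\beq
(\Omega+s)\varphi=P_xu(x)+P_yu(y)+\frac{s\hbar}2P_xu(x)+s^2u(x)
+\frac{2s}\hbar[u(x)-u(y)].
\eeq
By (\ref{proj}), $E_x$ maps the first four terms to $\tilde u$. By
(\ref{sum}) and (\ref{sp1}), the last term has norm at most $1/2$. Hence
$|\la\tilde u,f\ra|\le|\la(\Omega+s)\varphi,f\ra|+\|f\|/2$, and
\beq
\|f\|\le2\sup_u|\la(\Omega+s)\varphi,f\ra|.
\label{dual}
\eeq
Inserting (\ref{sp1}) and (\ref{sp2}) in (\ref{sum}), (\ref{b1}) and
(\ref{b2}), and differentiating $\varphi$, we find
\beq
\|(\Omega+s)\varphi\|\le C\Lambda,\qquad
\|\varphi\|\le\frac3{2\sqrt\kappa},\qquad
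\cF(\varphi)\le\frac1\kappa.
\eeq
Thus $\cE(\varphi)\le C/\kappa$ by (\ref{up}). The identity
\beq
i\la(\Omega+s)\varphi,h\ra=\la\varphi,(\cA+is)h\ra-\gamma\cE(\varphi,h),
\eeq
the Schwarz inequality and (\ref{diss}) then give
\beq
|\la(\Omega+s)\varphi,f\ra|\le
C\left(\frac\delta{\sqrt\kappa}+\sqrt{\frac{\gamma\delta}\kappa}
+\Lambda\|h-f\|\right).
\eeq
Combining this with (\ref{dual}), (\ref{low}) and (\ref{diss}),
\beq
1\le\|f\|+\|h-f\|\le
C\left(\frac\delta{\sqrt\kappa}+\sqrt{\frac{\gamma\delta}\kappa}
+\Lambda\sqrt{\frac\delta\gamma}+\Lambda\epsilon\right).
\eeq
If $C\Lambda\epsilon\le1/2$, one of the other three terms is bounded below.
Therefore
\beq
\delta\ge c\min\left\{\sqrt\kappa,\frac\kappa\gamma,
\frac\gamma{\Lambda^2}\right\}
\ge c\,\frac{\gamma\kappa}{\gamma^2+\kappa+K},
\eeq
which proves (\ref{main}).

Conditions (\ref{low}) and (\ref{up}) are preserved by convex combinations of
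forms. It remains to verify them for each kind of collision.

\section{Strong collisions}

Let $(\cM\xi)(z)=\rho(z,z)/n(z)$, regarded as an element of $L^2(n)$. Its
adjoint is $\cM^*f=\sigma^{1/4}f\sigma^{1/4}$, and
\beq
\|f\|^2-\|\cM^*f\|^2=\frac12\E|f(x)-f(y)|^2
=\frac12\sum_{jl}|f_{jl}|^2(\sigma_j^{1/2}-\sigma_l^{1/2})^2.
\label{defect}
\eeq
So $\cM$ is a contraction. The channel $\cal S$ acts on $\xi$ as $\cM^*\cM$,
which fixes $\Psi$. The form of the strong collisions is
\beq
\cE_s(\xi)=\|\xi\|^2-\|\cM\xi\|^2,
\eeq
and (\ref{up}) is immediate. For $f=\cM\xi$, expanding the square shows that
\beq
\cE_s(\xi)=\|\xi-\cM^*f\|^2+\left(\|f\|^2-\|\cM^*f\|^2\right).
\eeq
Moreover, since $|f_{jl}|=|f_{lj}|$,
\beq
\|f\Psi-\cM^*f\|^2=\frac12\sum_{jl}|f_{jl}|^2
(\sigma_j^{1/2}+\sigma_l^{1/2})(\sigma_j^{1/4}-\sigma_l^{1/4})^2,
\eeq
which is term by term at most (\ref{defect}). These formulas hold for bounded
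$f$, and the resulting inequality extends to $L^2(n)$ by continuity. It
follows that $\|\xi-f\Psi\|^2\le2\cE_s(\xi)$, and the same holds with
$\Psi f$. Since $E_xh$ is the function of $x$ closest to $h$, we obtain
(\ref{low}) with $\epsilon=0$. This proves case (i).

\section{Weak collisions}

The operator $-{\cal D}$ acts on $\xi$ as
\beq
\cN_w\xi=\frac2{\hbar^2}(\tilde G\xi+\xi\tilde G-X\xi X),\qquad
\tilde G_{jl}=\frac{(L^\dagger L)_{jl}}
{2\cosh[(\varepsilon_j-\varepsilon_l)/4]}.
\label{nw}
\eeq
Let $L(t)$ be the Heisenberg evolution of $L$, and define
\beq
a(t)\xi=L(t)\xi-\xi L(t)^\dagger,\qquad
g(t)=\frac2{\hbar\cosh(2\pi t/\hbar)}.
\eeq
We have $\int g(t)e^{i\nu t/\hbar}dt=1/\cosh(\nu/4)$. Hence, in the energy
basis, the $g$-average of $L(t)^\dagger L(t)$ is $2\tilde G$, and that of
$L(t)\xi L(t)+L(t)^\dagger\xi L(t)^\dagger$ is $2X\xi X$. The form of $\cN_w$
is therefore
\beq
\cE_w(\xi)=\frac1{\hbar^2}\int g(t)\|a(t)\xi\|^2dt,
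\label{ew}
\eeq
a representation that goes back to Park \cite{park}. It is nonnegative, and
it vanishes on $\Psi$ because $L\Psi=\Psi L^\dagger$.

Appendix \ref{C} shows that, for $\theta$ below a numerical constant,
\beq
\left|\cE_w(h)^{1/2}-\cF(h)^{1/2}\right|
\le C\theta^2\left(\cF(h)^{1/2}+\sqrt d\,\|h\|\right).
\label{comp}
\eeq
Under condition (ii) with $c_0$ small, this gives (\ref{up}). It also gives
$\cF^{1/2}\le2\cE_w^{1/2}+C\theta^2\sqrt d\,\|h\|$. By (\ref{cond}),
condition (\ref{low}) then holds with $\epsilon=C\theta^2\sqrt d$. Since
$\epsilon\Lambda\le C\sqrt{c_0}$, this proves case (ii).

\section{Entropy production}

We restore $k$ and $T$ in this section. As in \cite{oliveira20}, the flux of
entropy to the reservoir is $-(1/T)dU/dt$, where $U$ is the mean energy. The
entropy produced between two instants is then the decrease of $(U-TS)/T$,
that is,
\beq
\int_{t_1}^{t_2}\Pi\,dt
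=k\left[D(\rho_{t_1}\|\sigma)-D(\rho_{t_2}\|\sigma)\right],
\eeq
where $D$ is the relative entropy. Completely positive trace-preserving maps
do not increase $D$, so this quantity is nonnegative \cite{spohn}.

The relative entropy is at most the sandwiched R\'enyi divergence of order
two \cite{berta}, which equals $\ln(1+\chi^2)$. The entropy that remains to
be produced after the time $t$ therefore obeys
\beq
0\le\int_t^\infty\Pi\,dt'\le k\,e^{\pi-2\lambda t}\chi(\rho_0)^2.
\eeq

\section{Classical limit}

Fix a regular $V$ and let $\hbar\to0$ and $\eta\to0$. The choice (\ref{eta})
gives $\eta=O(\hbar^4)$ whenever $\kappa$ stays bounded below, as it does for
the potentials $V_0+V_1$ above.

Let $f(R,p)$ be a function on phase space such that
$\hat f(R,v)=(2\pi)^{-d/2}\int f e^{ip\cdot v}dp$ is in $C_c^\infty$. Its
Weyl quantization, normalized so as to preserve the norm, is
\beq
\xi(x,y)=\hbar^{-d/2}\hat f(R,v),\qquad
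R=\frac{x+y}2,\qquad v=\frac{x-y}\hbar.
\eeq
Then $\Omega\xi$ tends to $(-\nabla_R\cdot\nabla_v+v\cdot\nabla V)\hat f$. By
equation (\ref{grad}) of appendix \ref{C}, both $\hbar\Psi\nabla_xh$ and
$-\hbar\Psi\nabla_yh$ tend to $(\nabla_v+2v)\hat f$. Thus $\cF$ tends to
$\|(\nabla_p+p/2)f\|^2$, and so does $\cE_w$ by (\ref{comp}). The strong
collisions contribute at most $\gamma\eta\|f\|^2$. By polarization, the
matrix elements of $-\cA$ between such functions converge to those of
\beq
-p\cdot\nabla_R+\nabla V\cdot\nabla_p
-\gamma\left(-\nabla_p+\frac p2\right)\cdot\left(\nabla_p+\frac p2\right).
\eeq
This is the classical FPK operator with friction $\gamma$, written for the
probability density divided by the square root of the Gibbs density.

\section{Harmonic oscillator}

The oscillator shows that the rate is optimal. Let $V=\omega^2x^2/2$ and
$\eta=1$. The packet $\sigma^{1/2}|z\ra$ has zero mean momentum and is
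centered at $z/\cosh(\hbar\omega/2)$. Therefore
\beq
\frac{d\la x\ra}{dt}=\la p\ra
-\gamma\left(1-\frac1{\cosh(\hbar\omega/2)}\right)\la x\ra,\qquad
\frac{d\la p\ra}{dt}=-\omega^2\la x\ra-\gamma\la p\ra.
\eeq
As $\hbar\omega\to0$ the slower rate of this system tends to the classical
one, which is at most $\min\{\gamma/2,2\omega^2/\gamma\}$. No bound that is
uniform in $\hbar$ can improve (\ref{convex}) by more than a numerical
factor.

The collisions alone relax $\la x\ra$ at a rate close to
$\gamma(\hbar\omega)^2/8$. For weak collisions, (\ref{comp}) with $h=x+y$
likewise gives a gap $O(\hbar^2)$. The uniform rate thus comes from the joint
action of the Hamiltonian and the reservoir.

\section{Discussion and conclusion}

Equation (\ref{eq}) supplies the positivity, the second law and the
thermalization that a quantum stochastic thermodynamics requires. For convex
potentials it does so at every temperature and for any number of degrees of
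freedom, with the optimal classical rate. Section \ref{rate} applies to any
dissipator obeying (\ref{low}) and (\ref{up}), so the method is not tied to
the two that we chose.

The result has limits. The equation is a model and has not been derived from
a microscopic reservoir. Its dissipator depends on the potential and does not
have the form $[x,J]$ used in \cite{oliveira20}. A loss of translation
invariance is known to be unavoidable for the oscillator \cite{lindblad}. For
weak collisions alone, our proof requires
$kT\ge C\hbar\sqrt{M/m}\,[d(1+K/\kappa)]^{1/4}$ in ordinary units, and we do
not know whether the factor $d^{1/4}$ can be removed. Potentials with
barriers are covered only for $kT\ge\hbar\sqrt{K/m}$.

\appendix

\section{}
\label{A}

We prove (\ref{hess}). Its first inequality is of the kind found by Brascamp
and Lieb \cite{bl}. We obtain it together with the bound on the mixed
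derivative.

Say that a smooth symmetric kernel $e^{-U(x,y)}$ has type $(A,B)$, with
$A,B>0$, if
\beq
U''(v,w)\ge A(|v|^2+|w|^2)-2B\,v\cdot w,\qquad \|U_{xy}\|\le B.
\label{type}
\eeq
We claim that its square as an operator,
$\int e^{-U(x,z)-U(z,y)}dz$, has type
\beq
(A',B')=\left(A-\frac{B^2}{2A},\ \frac{B^2}{2A}\right).
\eeq
To get the first inequality, note that $U(x,z)+U(z,y)$ is a convex function
plus
\beq
\frac A2(|x|^2+|y|^2)-\frac{B^2}{4A}|x+y|^2
+A\left|z-\frac B{2A}(x+y)\right|^2,
\eeq
and use Pr\'ekopa's theorem that marginals of log-concave functions are
log-concave \cite{bl}. To get the second, note that the mixed derivative of
the logarithm of the integral is the covariance of $\nabla_xU(x,z)$ and
$\nabla_yU(z,y)$. Their components along unit vectors are $B$-Lipschitz in
$z$, and the law of $z$ has Hessian at least $2A$. The Brascamp-Lieb
inequality bounds the covariance by $B^2/2A$.

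Suppose that $\nabla^2V\ge\omega^2$, where $\omega^2$ may be negative but
$\hbar^2\omega^2\ge-1$. For $\tau=2^{-N-1}$, the kernel of
$e^{-\tau V/2}e^{-\tau p^2/2}e^{-\tau V/2}$ has type
\beq
\left(\frac1{\tau\hbar^2}+\frac{\tau\omega^2}2,\ \frac1{\tau\hbar^2}\right).
\eeq
Write $A/B=\cosh\alpha$. Squaring doubles $\alpha$ and preserves $A^2-B^2$.
If $\alpha$ is imaginary, it stays below $\pi/2$ in modulus during $N$
squarings, so $A$ stays positive. As $N\to\infty$ the resulting kernel
converges pointwise to that of $e^{-H/2}$, by the Feynman-Kac formula and
bounded convergence. The inequalities (\ref{type}) are equivalent to
inequalities for finite differences, and so pass to the limit. Hence $\Psi$
has type
\beq
A=\frac\omega\hbar\coth\frac{\hbar\omega}2,\qquad
B=\frac\omega{\hbar\sinh(\hbar\omega/2)},
\eeq
with the limiting values understood at $\omega=0$. Setting $b=2B$, we have
\beq
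W''(v,w)\ge b|v-w|^2
+\frac{2\omega}\hbar\tanh\frac{\hbar\omega}4\,(|v|^2+|w|^2),
\qquad\|W_{xy}\|\le b.
\eeq
Taking $\omega^2=-K$, with $\hbar^2K\le1$, gives (\ref{hess}).

Now let $\omega^2>0$. Completing the square in $y$ and using Pr\'ekopa's
theorem, we find $-\nabla^2\ln n\ge2(A-B^2/A)$. With the Brascamp-Lieb
inequality this gives (\ref{kappa}).

Finally, $\cM\cM^*f=E_xf(y)$. The gradient of this function is minus the
conditional covariance of $f(y)$ and $\nabla_xW$. Since $W_{yy}\ge2A$ and
$\|W_{xy}\|\le2B$, the operator $\cM\cM^*$ multiplies Lipschitz constants by
at most $B/A$. For a Lipschitz $f$ of zero mean, $\|(\cM\cM^*)^Nf\|$ is thus
$O((B/A)^N)$, so the spectral measure of $f$ lies in $[0,B/A]$. Such
functions are dense. Therefore $\cE_s(h)\ge(1-B/A)\|h\|^2$ for $h$ of zero
mean, where $B/A=1/\cosh(\hbar\omega/2)$.

\section{}
\label{B}

We prove (\ref{b1}) and (\ref{b2}). It suffices to take $u$ real and in
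$C_c^\infty$. Let $v=\nabla u(x)$ and $w=\nabla u(y)$, and let
$\|\nabla^2u\|^2$ be the mean sum of squares of the second derivatives.

The conditional mean of $P_xu=-\Delta u+v\cdot\nabla_xW$ given $x$ is $Pu$.
Bounding its conditional variance by the Brascamp-Lieb inequality,
\beq
\|P_xu\|^2\le\|Pu\|^2+\E\,v\cdot W_{xy}W_{yy}^{-1}W_{yx}v.
\label{var}
\eeq
By (\ref{hess}) the last term is at most $9\|\nabla u\|^2/\hbar^2$, which
proves (\ref{b1}).

Integration by parts gives the Bochner identities
\begin{align}
\|P_xu\|^2&=\|\nabla^2u\|^2+\E\,v\cdot W_{xx}v,\label{bo1}\\
\|P_xu(x)+P_yu(y)\|^2&=2\|\nabla^2u\|^2+\E\,W''(v,w).\label{bo2}
\end{align}
Define
\beq
w'=-W_{yy}^{-1}W_{yx}v,\qquad v'=-W_{xx}^{-1}W_{xy}w,
\eeq
so that $|w'|\le5|v|/3$. Equations (\ref{var}) and (\ref{bo1}) say that
$\|\nabla^2u\|^2+\E W''(v,w')\le\|Pu\|^2$. Let
\beq
Q(v,w)=W''(v,w)+K(|v|^2+|w|^2)\ge b|v-w|^2,
\eeq
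and put $q_1=Q(v,w')$ and $q_2=Q(v',w)$. By symmetry $\E q_1=\E q_2$, and
\beq
\|\nabla^2u\|^2+\E q_1\le\|Pu\|^2+4K\|\nabla u\|^2.
\label{q1}
\eeq
Since $Q$ is quadratic,
\beq
Q(v,w)+Q(v',w')=q_1+q_2+2(v-v')\cdot W_{xy}(w-w').
\eeq
With $q_0=b|v-w|^2$, the triangle inequality gives
\beq
\sqrt b\,|v-v'|\le\sqrt{q_0}+\sqrt{q_2},\qquad
\sqrt b\,|w-w'|\le\sqrt{q_0}+\sqrt{q_1}.
\eeq
Using $\|W_{xy}\|\le b$ and $Q(v',w')\ge0$, we find
\beq
W''(v,w)\le Q(v,w)\le3(q_1+q_2)+4q_0.
\eeq
The bound (\ref{sum}), applied to each component of $\nabla u$, gives
$4\E q_0\le5\|\nabla^2u\|^2$. Hence (\ref{bo2}) is at most
$7\|\nabla^2u\|^2+6\E q_1$, and (\ref{q1}) proves (\ref{b2}).

\section{}
\label{C}

We prove (\ref{comp}). Let $\theta\le1$, $r=x-y$, $F=\nabla V$, and
\beq
\Xi=\sqrt d+\frac{|r|}\hbar+\hbar|F(x)|+\hbar|F(y)|,\qquad
q(\xi)=\|\Xi\xi\|+\hbar\|\nabla\xi\|.
\eeq
We work on the form domain of $H_x+H_y$. As $V$ is regular, this consists of
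the kernels with $\nabla\xi$, $x\xi$ and $y\xi$ square integrable. On it $q$
is continuous and the integrated Heisenberg equations hold. Both $C_c^\infty$
and the finite matrices in the energy basis are dense in it.

We begin with the gradient of $W$. The Feynman-Kac formula reads
\beq
W=\frac{2|r|^2}{\hbar^2}
-2\ln\overline{\exp\left(-\frac12\int_0^1V(y_s)\,ds\right)}+{\rm const},
\qquad y_s=x-sr+\zeta_s,
\eeq
where the bar is the average over a Brownian bridge $\zeta$. Each component
of $\zeta$ has covariance
$\Gamma(s,s')=\hbar^2(\min\{s,s'\}-ss')/2\le\hbar^2/8$. Let $\E'$ be the
average weighted by the exponential, and let
$\ell^2=\sup_s\E'|\zeta_s|^2$, which is finite. Gaussian integration by parts
gives
\beq
\E'|\zeta_s|^2=d\,\Gamma(s,s)
-\frac12\int_0^1\Gamma(s,s')\,\E'[\zeta_s\cdot F(y_{s'})]\,ds'.
\eeq
Therefore
\beq
\ell^2\le\frac{d\hbar^2}8
+\frac{\hbar^2\ell}{16}\left(|F(x)|+M|r|+M\ell\right),
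\eeq
and $\ell\le\hbar\Xi$. Now
$\nabla_xW=4r/\hbar^2+\E'\int(1-s)F(y_s)\,ds$ and
$|F(y_s)-F(x)|\le M(|r|+|\zeta_s|)$. With the same estimate for $y$,
\beq
\nabla_xW=\frac{4r}{\hbar^2}+\frac{F(x)}2+e_x,\qquad
\nabla_yW=-\frac{4r}{\hbar^2}+\frac{F(y)}2+e_y,\qquad
\hbar(|e_x|+|e_y|)\le C\theta^2\Xi.
\label{grad}
\eeq
For small $\theta$ it follows that
$c\hbar|\nabla W|\le\Xi\le C(\hbar|\nabla W|+\sqrt d)$.

Differentiating once more and discarding a variance, we get
$\Delta W\le8d/\hbar^2+Md\le9d/\hbar^2$. For $\xi\in C_c^\infty$,
\beq
\frac{8\cF}{\hbar^2}=\left\|\nabla\xi+\frac12\xi\nabla W\right\|^2
=\|\nabla\xi\|^2+\frac14\|\xi\nabla W\|^2-\frac12\la\xi,\xi\Delta W\ra.
\eeq
Hence, on the whole form domain,
\beq
c\,\cF^{1/2}\le q(\xi)\le C\left(\cF^{1/2}+\sqrt d\,\|\xi\|\right).
\label{qf}
\eeq

We turn to the jump operator. Let $\phi$ be the centered Gaussian density of
variance $\hbar^2$, and let $z=t+i\hbar/4$. Comparing matrix elements shows
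that $L(t)=\int\phi(s-z)x(s)\,ds$. Write $F_s=F(x(s))$. The equation of
motion $\ddot x=-F_s$ gives
\beq
L(t)=x+zp-\frac12(z^2+\hbar^2)F(x)+R(t),
\eeq
\beq
R(t)=-\int ds\,\phi(s-z)\int_0^s(s-s')(F_{s'}-F_0)\,ds'.
\eeq

To bound $J(s)=\|(F_s-F_0)\xi\|$, let $\tilde F$ be the convolution of $F$
with a Gaussian of variance $\hbar^2$ in each coordinate. Then
\beq
|\tilde F-F|\le M\hbar\sqrt d,\qquad\|\nabla\tilde F\|\le M,\qquad
|\Delta\tilde F|\le M\sqrt d/\hbar,
\eeq
and $(i/\hbar)[H,\tilde F]=(\nabla\tilde F)p-(i\hbar/2)\Delta\tilde F$. For
$s\ge0$ this gives
\begin{align}
J(s)&\le M\sqrt d\left(2\hbar+\frac s2\right)\|\xi\|
+M\int_0^s\|p(s')\xi\|\,ds',\\
\|p(s)\xi\|&\le\|p\xi\|+s\|F_0\xi\|+\int_0^sJ(s')\,ds'.
\end{align}
Substituting the second inequality in the first and iterating,
\beq
J(s)\le CM\hbar\,(1+|s|/\hbar)^2\cosh(\sqrt M s)\,q(\xi).
\eeq
The same argument holds for $s<0$. Since $|\phi(s-z)|\le C\phi(s-t)$ and
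$\sqrt M\le1/\hbar$,
\beq
\|R(t)\xi\|+\|\xi R(t)^\dagger\|\le C\hbar\theta^2e^{2|t|/\hbar}q(\xi).
\label{rem}
\eeq

We compare $a(t)$ with
\beq
a_0(t)\xi=-i\hbar\Psi\,(z\nabla_xh+\bar z\nabla_yh).
\eeq
The weight $g$ is even, with total mass one and variance $\hbar^2/16$. So
$\int gz^2dt=0$ and $\int g|z|^2dt=\hbar^2/8$, and therefore
\beq
\frac1{\hbar^2}\int g(t)\|a_0(t)\xi\|^2dt=\cF(h).
\label{a0}
\eeq
The kernels of $p\xi$ and $\xi p$ are $-i\hbar\nabla_x\xi$ and
$i\hbar\nabla_y\xi$. Using (\ref{grad}) and $z-\bar z=i\hbar/2$, we find
\beq
[a(t)-a_0(t)]\xi=-\frac{|z|^2+\hbar^2}2[F(x)-F(y)]\xi
+\frac{i\hbar}2(ze_x+\bar ze_y)\xi+R(t)\xi-\xi R(t)^\dagger.
\eeq
By $|F(x)-F(y)|\le M|r|$, (\ref{grad}) and (\ref{rem}), the norm of this
expression is at most $C\hbar\theta^2e^{2|t|/\hbar}q(\xi)$. The square of
this bound is integrable against $g$, because $4<2\pi$. The triangle
inequality in (\ref{ew}) and (\ref{a0}) gives
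$|\cE_w^{1/2}-\cF^{1/2}|\le C\theta^2q(\xi)$, and (\ref{qf}) completes the
proof.

\section{}
\label{D}

We construct the evolution. If $\eta=1$, then $\cA$ is a bounded nonnegative
perturbation of $i\Omega$. It generates a contraction semigroup, which is
completely positive by its Dyson series.

Let $\eta<1$ and assume (ii). Denote by ${\cal H}^1$ the space of functions
with $\cF(h)+\|h\|^2$ finite. Cutoff and mollification show that $C_c^\infty$
is dense in it, and by (\ref{qf}) so are the finite matrices. By
(\ref{comp}), the form $\cE=(1-\eta)\cE_w+\eta\cE_s$ extends to a closed form
with domain ${\cal H}^1$. By (\ref{omega}), $\Omega$ extends to the symmetric
form
\beq
\frac\hbar2\left(\la\nabla_xh',\nabla_xh\ra
-\la\nabla_yh',\nabla_yh\ra\right),
\eeq
which is continuous on ${\cal H}^1$. Thus $i\Omega+\gamma\cE$ is a closed
sectorial form with nonnegative real part. We define $\cA$ as the associated
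operator, which generates a contraction semigroup \cite{kato}.

Restrict this form to the matrices on the lowest $N$ levels. By (\ref{nw}),
the restriction of $-\cA$ is a completely positive map plus a map of the form
$\xi\mapsto B\xi+\xi B^\dagger$. It therefore generates a completely positive
contraction semigroup, and its resolvents at positive arguments are
completely positive. These resolvents are Galerkin approximations to a
coercive problem on ${\cal H}^1$, so they converge strongly to the resolvent
of $\cA$ by C\'ea's lemma. Hence $e^{-t\cA}=\lim_N(1+t\cA/N)^{-N}$ is
completely positive.

In both cases $\cA\Psi=\cA^*\Psi=0$. As in \cite{brs}, we return to states
through
\beq
\sigma^{1/4}\xi\sigma^{1/4}\mapsto\sigma^{1/4}(e^{-t\cA}\xi)\sigma^{1/4}.
\eeq
This map fixes $\sigma$ and preserves the trace, which equals
$\la\Psi,\xi\ra$. On the matrices of any finite size it is completely
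positive and trace preserving, and so it is a contraction in trace norm. It
extends by density to all operators of trace class, and the extension is the
semigroup of equation (\ref{eq}).

\end{document}
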